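\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\exptu}{\mathbb{U}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\chain}{\rightsquigarrow}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\vol}{vol}

\title{The Replicator Dynamic, Pseudo-Orbits and Pure Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Biggar and Shames: in every finite game, \emph{sink chain components} of the replicator dynamic exist and contain \emph{sink connected components} of the response graph. The original proof goes through Conley's theory of attractors and repellors. We replace that theory by one comparison of volumes, which shows that every mixed profile has a pseudo-orbit to a pure profile. The theorem then follows by minimising over a finite set. Applied to the negated game, the same lemma shows that the \emph{content} of a connected component lies in a single chain component. A variant of the argument bounds the number of jumps needed to reach a pure profile, independently of the payoffs.
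\end{abstract}

\section{Introduction}

Where do learning players end up, if their updates are subject to arbitrarily small errors? \citet{PP19} proposed an answer in the language of \citet{Conley78}. A \emph{pseudo-orbit} follows the dynamic, except for arbitrarily small and arbitrarily rare jumps. The outcomes of learning are the \emph{sink chain components}: sets whose points are all joined by pseudo-orbits, and from which no pseudo-orbit escapes.

These sets are hard to describe, so one would like to locate them using a finite object. The natural candidate is the \emph{response graph}, which records the profitable unilateral deviations between pure profiles. \citet{BS23} proved that this is possible for the \emph{replicator dynamic}. Every chain recurrent point has a pseudo-orbit to a sink chain component, and that component contains a sink connected component of the graph.

Their statement concerns only pseudo-orbits and a graph. Its proof concerns a third kind of object, the \emph{attractor}, and rests on four facts:
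\begin{enumerate}
    \item (\textbf{Purity}) No attractor of the replicator is interior, and consequently each one contains a pure profile.
    \item (\textbf{Duality}) A point is chain recurrent exactly when it lies in every union of an attractor with its dual repellor.
    \item (\textbf{Translation}) A chain recurrent point $x$ has a pseudo-orbit to $y$ exactly when every attractor containing $x$ contains $y$.
    \item (\textbf{Intersection}) Attractors are closed under non-empty finite intersections.
\end{enumerate}
The point of this paper is that the detour is unnecessary: \textbf{the volume argument behind the first fact can be applied to chains themselves, and then none of the four is needed.}

\subsection{Contributions}

We first prove that \emph{every mixed profile has a pseudo-orbit to a pure profile in its support} (Lemma~\ref{key}). From this, \emph{the existence theorem follows in one paragraph} (Theorem~\ref{main}). We obtain it in full, for any number of players and with ties in the payoffs allowed. The starting point need not be chain recurrent, so the Fundamental Theorem of Dynamical Systems is not needed either. The only result we quote in the proof is Liouville's theorem on divergence-free vector fields.

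Reversing time in the same lemma gives the second theorem of \citet{BS23}, that \emph{the content of a connected component lies in one chain component} (Theorem~\ref{content}). This replaces their induction over subgames and dual repellors.

Finally, working with chains lets us count their steps. We show that \emph{in a game of fixed size, a pure profile can be reached with $O(\epsilon^{-1}\log\epsilon^{-1})$ jumps of size less than $\epsilon$, whatever the payoffs} (Proposition~\ref{length}). Nothing else in the paper depends on this bound.

Proofs not given in the text are in Appendix~\ref{proofs}.

\section{Related Work}

The closest work is \citet{BS23}, whose Theorems~4.1 and~5.2 we reprove. Their proof takes \textbf{Purity} from \citet{EA83} and \citet{VFLMP20}, \textbf{Duality} from the theory of \citet{Conley78}, and \textbf{Intersection} from \citet{KMV21}. Earlier, \citet{OPP19} had shown that a sink chain component contains a sink connected component if it is asymptotically stable. They also observed that pseudo-orbits follow the arcs of the response graph, which is our Lemma~\ref{arcs}.

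The ingredients of Lemma~\ref{key} are classical. Volume preservation for the replicator appears in \citet{EA83} and \citet{Hofbauer96}. Using it face by face, to force a stable set to contain a vertex, is the idea behind \textbf{Purity}; see also \citet{RW95}. That the end points of chains from a given point form a trapping region is Conley's observation, and \citet{BS23} use it to prove \textbf{Translation}. It is also well known that on a compact connected space, an invariant probability measure of full support forces any two points to be joined by chains \citep[Proposition~1.6]{Franks17}. Lemma~\ref{key} is a counterpart for a measure which is infinite near the boundary. Our contribution is to compare volumes for one fixed jump size and to pass to the limit only among the finitely many pure profiles, so that no limiting invariant set is ever constructed.

Later work has concentrated on attractors. \citet{BS24} identify the attractor in zero-sum games. \citet{BP25} disprove the conjectured one-to-one correspondence with sink connected components, and point out that the theorem of \citet{BS23} depends only on volume preservation and the invariance of subgames. \citet{ALM26} extend the constraints that the graph places on attractors to follow-the-regularised-leader dynamics. We are not aware of an earlier proof of Theorem~\ref{main} that avoids attractors.

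\section{Preliminaries}

A game has $N$ players, finite strategy sets $S_1,\dots,S_N$ and payoff functions $u_i:Z\to\real$, where $Z=\prod_i S_i$ is the set of \emph{pure profiles}. A \emph{mixed profile} $x$ gives each player $i$ a probability distribution $x^i$ on $S_i$. The mixed profiles form a product of simplices $X$, whose vertices we identify with $Z$. We use the metric $\dist(x,y)=\max_{i,s}|x^i_s-y^i_s|$; since $X$ is compact, every compatible metric yields the same pseudo-orbits.

Non-empty subsets $Y_i\subseteq S_i$ determine a \emph{face} $F$ of $X$, consisting of the mixed profiles in which each $x^i$ is supported in $Y_i$. Its \emph{interior} $\intr F$ consists of those in which each $x^i$ has support exactly $Y_i$. Every other point of $F$ lies in a smaller face. We write $F_x$ for the face whose interior contains $x$. Its vertices are the pure profiles \emph{in the support of} $x$.

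The \emph{response graph} has node set $Z$. It has an arc from $p$ to $q$ when these differ in the strategy of exactly one player $i$ and $u_i(p)\leq u_i(q)$. By a \emph{connected component} we mean a strongly connected component, and it is a \emph{sink} if no arc leaves it. As the graph is finite, every node has a path, possibly of length zero, to a sink connected component.

\subsection{Dynamical Systems}

Let $\exptu_i(s;x_{-i})$ be the expected payoff to player $i$ from playing $s$ when the others play as in $x$. The \emph{replicator dynamic} is
\[
\dot x^i_s=x^i_s\Big(\exptu_i(s;x_{-i})-\sum_{r\in S_i}x^i_r\,\exptu_i(r;x_{-i})\Big),
\]
and we write $\phi^t:X\to X$, $t\in\real$, for its flow. Because $\dot x^i_s$ is a bounded multiple of $x^i_s$, supports do not change along orbits. Thus $\phi^t$ maps each face, and the interior of each face, onto itself. In particular it fixes every pure profile.

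\begin{lem}[Volume preservation, \citealp{EA83,Hofbauer96}]\label{volume}
Let $F$ be a face of dimension $d\geq1$. There is a homeomorphism from $\intr F$ onto $\real^d$ under which every $\phi^t$ preserves Lebesgue measure.
\end{lem}

We write $\vol$ for the resulting measure on $\intr F$. It is finite on compact sets and positive on non-empty open sets.

\subsection{Chains}

\begin{defn}
Let $\epsilon,T>0$. An \emph{$(\epsilon,T)$-chain} from $x$ to $y$ with $n\geq1$ steps consists of points $x=x_0,x_1,\dots,x_n=y$ of $X$ and times $t_0,\dots,t_{n-1}\geq T$ such that $\dist(\phi^{t_k}(x_k),x_{k+1})<\epsilon$ for $0\leq k<n$. If such a chain exists for all $\epsilon$ and $T$, there is a \emph{pseudo-orbit} from $x$ to $y$, written $x\chain y$.
\end{defn}

Chains can be concatenated, so $\chain$ is transitive. A point $x$ is \emph{chain recurrent} if $x\chain x$, and its \emph{chain component} is then $[x]=\{y: x\chain y\chain x\}$. Pure profiles are chain recurrent, being fixed points. A chain component is a \emph{sink} if no pseudo-orbit leads from it to a different chain component.

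\begin{lem}[\citealp{OPP19}]\label{arcs}
If the response graph has a path from $p$ to $q$, then $p\chain q$.
\end{lem}

Each connected component $H$ therefore lies in a single chain component, denoted $[H]$.

\section{A Direct Proof of the Existence Theorem}

In this section we prove Theorem~4.1 of \citet{BS23}, for an arbitrary starting point.

\begin{thm}[Existence of sink chain components]\label{main}
For every $x\in X$ there is a sink connected component $H$ such that $[H]$ is a sink chain component and $x\chain y$ for every $y\in H$.
\end{thm}

The proof has two steps. The first takes us from $x$ to a pure profile. The idea is that jumping strictly enlarges a compact set in the interior of a face, while flowing cannot shrink it, so chains cannot stay away from the boundary. The second step works with the pure profiles, of which there are only finitely many.

\begin{lem}[Pseudo-orbits reach pure profiles]\label{key}
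For every $x\in X$ there is a pure profile $p$ in the support of $x$ with $x\chain p$.
\end{lem}

\begin{proof}
(\emph{Claim:} for all $\epsilon,T>0$, some $(\epsilon,T)$-chain leads from $x$ to a vertex of $F_x$.)

Let $E$ be the set of end points of $(\epsilon,T)$-chains from $x$. It meets $F_x$, since it contains $\phi^T(x)$. Choose a minimal face $F\subseteq F_x$ which meets $E$, and suppose that its dimension $d$ is positive. By minimality, $E\cap F\subseteq\intr F$. Define
\[
C=\cl\big(\phi^T(E\cap F)\big)\subseteq F,\qquad W=\{w\in F:\dist(w,C)<\epsilon\}.
\]
Then $C$ is non-empty and compact, and $W$ is open in $F$. Each $w\in W$ is at distance less than $\epsilon$ from $\phi^T(v)$ for some $v\in E$, so a chain to $v$ extends by one step to $w$. Hence
\[
C\subseteq W\subseteq E\cap F\subseteq\intr F,\qquad\text{and so}\qquad \phi^T(W)\subseteq C.
\]
By Lemma~\ref{volume}, $\vol(W)=\vol(\phi^T(W))\leq\vol(C)<\infty$. The open set $W\setminus C$ thus has volume zero, so it is empty. But then $C=W$ is a non-empty compact open subset of $\intr F\cong\real^d$, which is impossible for $d\geq1$. So $F$ is a vertex, proving the claim.

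Now apply the claim with $(\epsilon,T)=(1/n,n)$ for $n=1,2,\dots$. Some vertex $p$ of $F_x$ is reached for infinitely many $n$. A $(1/n,n)$-chain is an $(\epsilon,T)$-chain once $n\geq\max(1/\epsilon,T)$, so $x\chain p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $w\in X$ let $R(w)=\{q\in Z:w\chain q\}$, which is non-empty by Lemma~\ref{key}. Choose $p\in R(x)$ with $|R(p)|$ as small as possible. Suppose $p\chain z$, and pick $q\in R(z)$. By transitivity $q\in R(x)$ and $R(q)\subseteq R(p)$, so $R(q)=R(p)$. Since $p\in R(p)$, we get $z\chain q\chain p$, and so $z\in[p]$. Thus no pseudo-orbit leaves $[p]$, and it is a sink chain component. Finally, let $H$ be a sink connected component reachable from $p$ in the response graph. By Lemma~\ref{arcs}, $x\chain p\chain y$ for every $y\in H$, and therefore $[H]=[p]$.
\end{proof}

\begin{corol}
Every sink chain component contains a sink connected component. In particular, the number of sink chain components is at least one and at most the number of sink connected components.
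\end{corol}

\begin{proof}
Apply Theorem~\ref{main} to a point of a sink chain component $K$. A pseudo-orbit leads from $K$ to $[H]$, so $K=[H]$. The count follows because chain components are disjoint.
\end{proof}

\section{Recovering the Content by Reversing Time}

Lemma~\ref{key} holds in every game, including the game with payoffs $-u$, whose replicator flow is $\phi^{-t}$. This lets us place each mixed profile \emph{between} two pure profiles of its support, which proves Theorem~5.2 of \citet{BS23}.

\begin{defn}[Content, \citealp{BS23}]
The \emph{content} of $H\subseteq Z$ is the set of $x\in X$ such that every vertex of $F_x$ belongs to $H$.
\end{defn}

\begin{thm}\label{content}
For every $x\in X$ there are pure profiles $p,q$ in the support of $x$ with $p\chain x\chain q$. Consequently, the content of any connected component $H$ is a subset of $[H]$.
\end{thm}

\begin{proof}
Lemma~\ref{key} supplies $q$. Applied to $-u$, it supplies a vertex $p$ of $F_x$ with the following property. For all $\epsilon,T>0$ there are points $x=x_0,\dots,x_n=p$ and times $t_k\geq T$ such that each $w_k=\phi^{-t_k}(x_k)$ satisfies $\dist(w_k,x_{k+1})<\epsilon$. Since $\phi^T(p)=x_n$ and $\phi^{t_k}(w_k)=x_k$, the sequence $p,w_{n-1},\dots,w_0,x$ is an $(\epsilon,T)$-chain for $\phi$. Hence $p\chain x$.

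If $x$ is in the content of $H$, then $p,q\in H$, so $q\chain p$ by Lemma~\ref{arcs} and $x\in[H]$.
\end{proof}

In particular, when the response graph is strongly connected, all of $X$ is one chain component.

\section{Bounding the Length of Chains using Volume}

The proof of Lemma~\ref{key} uses only that a jump increases volume. Measuring the increase gives a bound which involves neither the payoffs nor $T$.

\begin{prop}\label{length}
Let $0<\epsilon<1$ and $T>0$, and let $D$ be the dimension of $X$. From every $x\in X\setminus Z$ there is an $(\epsilon,T)$-chain to a pure profile with at most $D\,(\epsilon^{-1}\log\epsilon^{-1}+2)$ steps.
\end{prop}

The dependence on $\epsilon$ is optimal up to the logarithm. When the payoffs are constant the flow is stationary, and a chain from the uniform profile to a pure profile needs more than $1/(2\epsilon)$ steps.

\section{Conclusions and Open Problems}

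We have derived the existence of sink chain components, and their relation to the response graph, from the definition of a chain. The proof of Theorem~\ref{main} applies unchanged to any flow on $X$ which preserves supports and satisfies Lemmas~\ref{volume} and~\ref{arcs}. Some hypothesis like volume preservation is needed. The single-population Hawk--Dove equation $\dot\lambda=\lambda(1-\lambda)(1-2\lambda)$ preserves supports, yet no pseudo-orbit leaves $\lambda=1/2$.

Two questions remain. The first concerns the restriction of $\chain$ to pure profiles, which is the finite relation we used to find the sink chain components. It contains reachability in the response graph, and the examples of \citet{BP25} show that it can be strictly larger. How hard is it to compute from the payoffs? The second is whether the factors $D$ and $\log\epsilon^{-1}$ in Proposition~\ref{length} can be reduced.

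\appendix

\section{Proofs}\label{proofs}

The first two proofs are standard, and complete the argument for Theorems~\ref{main} and~\ref{content}. We use \emph{Liouville's theorem}: the flow of a complete smooth vector field on $\real^d$ with zero divergence preserves Lebesgue measure \citep[Section~16]{Arnold89}.

\begin{proof}[Proof of Lemma~\ref{volume}]
Let $F$ be determined by $Y_1,\dots,Y_N$, and fix $r_i\in Y_i$ for each player. The coordinates $z^i_s=\log(x^i_s/x^i_{r_i})$, for $s\in Y_i\setminus\{r_i\}$, map $\intr F$ diffeomorphically onto $\real^d$. In these coordinates the replicator reads
\[
\dot z^i_s=\exptu_i(s;x_{-i})-\exptu_i(r_i;x_{-i}).
\]
This vector field is complete because $\intr F$ is invariant. The right-hand side depends only on the coordinates of players other than $i$, so $\partial\dot z^i_s/\partial z^i_s=0$. The divergence vanishes, and Liouville's theorem applies.
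\end{proof}

\begin{proof}[Proof of Lemma~\ref{arcs}]
By transitivity, and since $p\chain p$, it is enough to treat one arc from $p$ to $q$, along which player $i$ deviates. On the edge $\{(1-\lambda)p+\lambda q:0\leq\lambda\leq1\}$ the replicator reads
\[
\dot\lambda=\lambda(1-\lambda)\big(u_i(q)-u_i(p)\big)\geq0.
\]
Starting from $p$, repeatedly flow for time $T$ and then jump from $\lambda$ to $\min(1,\lambda+\epsilon/2)$. The flow never decreases $\lambda$, so this $(\epsilon,T)$-chain reaches $q$ within $\lceil2/\epsilon\rceil$ steps.
\end{proof}

The last proof uses the \emph{Brunn--Minkowski inequality}: $\vol(A+B)^{1/d}\geq\vol(A)^{1/d}+\vol(B)^{1/d}$ for non-empty compact sets $A,B\subseteq\real^d$ \citep{Gardner02}.

\begin{proof}[Proof of Proposition~\ref{length}]
Put $L=\log\epsilon^{-1}$ and let $F_x$ have dimension $d\geq1$. We find a chain of at most $L/\epsilon+2$ steps from $x$ to a smaller face. Repeating this at most $D$ times proves the result.

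Identify $\intr F_x$ with $\real^d$ using the coordinates $z$ above, and let $Q=[-\epsilon,\epsilon]^d$. For each probability $x^i_s$ we have $\sum_r|\partial x^i_s/\partial z^i_r|\leq2x^i_s(1-x^i_s)\leq1/2$. So adding an element of $Q$ moves a point by at most $\epsilon/2$ in the metric $\dist$. Define compact sets
\[
A_0=\{\phi^T(x)\},\qquad A_{k+1}=\phi^T(A_k+Q).
\]
By induction, every point of $X$ at distance less than $\epsilon$ from $A_k$ is the end of an $(\epsilon,T)$-chain from $x$ with $k+1$ steps. Lemma~\ref{volume} and the Brunn--Minkowski inequality give $\vol(A_{k+1})^{1/d}\geq\vol(A_k)^{1/d}+2\epsilon$, so $\vol(A_k)\geq(2\epsilon k)^d$.

For $k=\lfloor L/\epsilon\rfloor+1$, the set $A_k$ is therefore too large to fit in $[-L,L]^d$. It contains a point $a$ with $|\log(a^i_s/a^i_{r_i})|>L$ for some $i$ and $s$, so one of $a^i_s$ and $a^i_{r_i}$ is less than $\epsilon$. Transferring this probability to the other of the two strategies is a jump of size less than $\epsilon$ onto a smaller face. The resulting chain has $k+1\leq L/\epsilon+2$ steps.
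\end{proof}

\end{document}
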